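\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bc}[1]{\overline{#1^b}}

\title{The structure and the number of bipartite graphs\\ without a tree and its bipartite complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozin and Zamaraev conjectured that the bipartite graphs excluding a tree $T$ and its bipartite complement as induced subgraphs form an at most factorial class. We disprove this conjecture and replace it with a dichotomy. The number of such graphs on $n$ labelled vertices is at most $2^{n^{1+o(1)}}$ if $T$ is a lobster, and $2^{\Omega(n^{4/3})}$ for every other tree. The upper bound cannot be made factorial, even for $T=P_{10}$. It follows from a structural result: the graphs in question are unions of $n^{o(1)}$ bipartite $P_4$-free graphs. We also disprove the conjecture of Lozin, Mayhill and Zamaraev on factorial properties.
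\end{abstract}

\section{Introduction}

A class of graphs is {\it hereditary} if it is closed under isomorphism and vertex deletion. The {\it speed} of a class $\X$ is the number $\X_n$ of its graphs with vertex set $\{1,\ldots,n\}$.

The Alekseev--Bollob\'as--Thomason Theorem \cite{Ale92,BT95} gives the asymptotics of $\log \X_n$ for every hereditary class that contains all bipartite, all co-bipartite or all split graphs. Every other hereditary class has speed at most $2^{n^{2-\varepsilon}}$ for some $\varepsilon>0$ and all large $n$ \cite{ABBM}. At the bottom of this range lie the constant, polynomial, exponential and factorial layers \cite{SZ94}, where {\it factorial} means $\X_n=n^{\Theta(n)}$. The first three are well understood. The fourth contains forests, planar graphs, interval graphs and many other familiar classes, and no characterization of it is known. Two conjectures have been proposed as a route to one. The first reduces the problem to graphs that are essentially bipartite.

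\begin{conjecture}[Lozin, Mayhill and Zamaraev \cite{LMZ}]\label{conj:fact}
A hereditary class is factorial exactly when the fastest of its bipartite, co-bipartite and split subclasses is factorial.
\end{conjecture}

The second concerns classes of bipartite graphs with finitely many forbidden induced subgraphs. Bipartite graphs of any fixed girth are superfactorial, and so are their bipartite complements. A factorial class of this kind must therefore exclude a forest and the bipartite complement of a forest. The conjecture says that this is enough. For a bipartite graph $F$ with bipartite complement $\bc{F}$, let $\X(F)$ be the class of $\{F,\bc{F}\}$-free bipartite graphs.

\begin{conjecture}[Lozin and Zamaraev \cite{P7}]\label{conj:tree}
The speed of $\X(T)$ is at most factorial for every tree $T$.
\end{conjecture}

Allen \cite{Allen} and Lozin and Zamaraev \cite{P7} proved a factorial bound for every forest whose bipartite complement is also a forest. The last of these cases was $P_7$, and longer paths were singled out in \cite{P7} as an important open case. Atminas \cite{Atminas} proved a factorial bound for star forests with all centres on one side. For an arbitrary tree $T$, Scott, Seymour and Spirkl \cite{SSS4} showed that graphs in $\X(T)$ have complete or anticomplete pairs of linear size. To our knowledge, however, the only upper bounds on the speed for long paths were of the form $2^{n^{2-\varepsilon}}$.

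In the present paper, we settle both conjectures and determine what survives of the second one. Call a class {\it almost factorial} if its speed is at most $2^{n^{1+o(1)}}$. Let $S_{i,i,i}$ be the tree formed by three paths of length $i$ with a common end. Trees without $S_{3,3,3}$ are called {\it lobsters}, and trees without $S_{2,2,2}$ are called {\it caterpillars}. Our results are as follows.

\begin{itemize}
\item For a tree $T$, the class $\X(T)$ is almost factorial if and only if $T$ is a lobster. For every other tree, its speed is $2^{\Omega(n^{4/3})}$. This is our main result, and Theorem~\ref{thm:main} extends it to all classes $\X(F)$.
\item The speed of $\X(P_{10})$ is $2^{\Omega(n\log^2 n/\log\log n)}$ (Theorem~\ref{thm:P10}). Thus Conjecture~\ref{conj:tree} fails even for paths, and the word ``almost'' cannot be dropped.
\item Conjecture~\ref{conj:fact} fails by the largest possible margin: for every $\varepsilon>0$ it has a counterexample of speed at least $2^{n^{2-\varepsilon}}$ (Theorem~\ref{thm:LMZ}).
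\end{itemize}

Most of the work goes into the upper bound, which takes two steps. In Section~\ref{sec:robust} we introduce robust weightings and show that a bipartite graph without them is a union of few $P_4$-free graphs. In Section~\ref{sec:lobster} we show that a robust weighting forces a large lobster in the graph or in its bipartite complement. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:prel} fixes the terminology.

\section{Preliminaries}\label{sec:prel}

We write $N(v)$ for the neighbourhood of a vertex $v$, $N(S)$ for the union of the neighbourhoods of the vertices in $S$, and $G[S]$ for the subgraph induced by $S$. A graph {\it contains} $H$ if it has an induced subgraph isomorphic to $H$, and is {\it $H$-free} otherwise.

A bipartite graph $G=(U,W,E)$ comes with two {\it sides} $U$ and $W$. Its bipartite complement is $\bc{G}=(U,W,(U\times W)\setminus E)$. A bipartite graph is $P_4$-free if and only if each of its components is complete bipartite. A {\it pair} $(A,B)$ consists of subsets of opposite sides, in either order. It is {\it complete}, or {\it $1$-pure}, if all edges between $A$ and $B$ are present. It is {\it anticomplete}, or {\it $0$-pure}, if none is present. In both cases it is {\it pure}, and we also say that $A$ is pure to $B$.

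For $k\ge2$, we define two trees from a path $v_1,\ldots,v_k$. The caterpillar $M_k$ is obtained by attaching $k$ leaves to each $v_i$. The lobster $L_k$ is obtained by joining each $v_i$ to the centres of $k$ new stars with $k$ leaves each. In a lobster, every vertex is within distance two of any longest path. Hence every $S_{3,3,3}$-free forest, with any bipartition, is an induced subgraph of some $L_k$ with sides going to sides. The same holds for $S_{2,2,2}$-free forests and $M_k$.

The upper bound uses one external result.

\begin{theorem}[Scott, Seymour and Spirkl \cite{SSS4}]\label{thm:SSS}
For every tree $T$ there is $\gamma>0$ such that, if $G=(U,W,E)$ and $\bc{G}$ are $T$-free, then there is a pure pair $A\subseteq U$, $B\subseteq W$ with $|A|\ge\gamma|U|$ and $|B|\ge\gamma|W|$.
\end{theorem}

We need the following standard consequence. A similar passage to weights appears in \cite{CS}.

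\begin{lemma}\label{lem:partition}
For all trees $T_1,T_0$ and every $\theta>0$ there is $m$ with the following property. Let $G$ be $T_1$-free, let $\bc{G}$ be $T_0$-free, and let $\mu$ give the vertices positive rational weights with total $1$ on each side. Then each side has a partition into at most $m$ parts such that the sum of $\mu(I)\mu(J)$ over the non-pure pairs of parts $I\subseteq U$, $J\subseteq W$ is at most $\theta$.
\end{lemma}

\begin{proof}
Join $T_1$ and $T_0$ by an edge and attach a new leaf to every vertex. In the resulting tree $T$, no two vertices have the same neighbourhood. Therefore, replacing the vertices of $G$ by sets of twins, of sizes proportional to their weights, creates no copy of $T$ in $G$ or $\bc{G}$. By Theorem~\ref{thm:SSS}, every pair $(A,B)$ contains a pure pair $(A',B')$ with $\mu(A')\ge\gamma\mu(A)$ and $\mu(B')\ge\gamma\mu(B)$.

Start with $(U,W)$ and apply this recursively to $(A\setminus A',B)$ and $(A',B\setminus B')$. After $s$ rounds, fewer than $2^s$ pure pairs cover all of $U\times W$ except a set of product weight at most $(1-\gamma^2)^s$. Choose $s$ so that this is at most $\theta$, and take the partitions generated by these pairs.
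\end{proof}

\section{Robust weightings of bipartite graphs}\label{sec:robust}

A {\it weighting} of $G=(U,W,E)$ is a rational probability distribution $\rho$ on $U\times W$ whose marginals are positive at every vertex. We denote both marginals by $\mu$, so that $\mu(U)=\mu(W)=1$. For $A\subseteq U$ and $B\subseteq W$, the probability of $A\times B$ is written $\rho(A,B)$, $\rho(B,A)$ or $\rho(A\cup B)$.

For a pair $(A,B)$, let $e_1(A,B)$ be the sum of $\mu(a)\mu(b)$ over adjacent $a\in A$, $b\in B$, and let $e_0(A,B)$ be the same sum over non-adjacent $a,b$. Put $p_c=e_c(U,W)$ for $c=0,1$. Given $0<\eta,\xi\le1$, we call $\rho$ {\it $(\eta,\xi)$-robust} if $p_0,p_1>0$ and every pair $(A,B)$ satisfies
\begin{align}
\rho(A,B)&\le(\mu(A)+\mu(B))^{1+\eta},\label{R1}\\
\rho(A,B)^{1/\eta}&\le e_c(A,B)/p_c+\xi\qquad(c=0,1).\label{R2}
\end{align}
The first condition says that small sets expand. The second says that a pair of substantial probability holds a substantial share both of the edges and of the non-edges. The definition is invariant under bipartite complementation and under exchanging the sides.

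\subsection{Graphs without robust weightings}

We find robust weightings by maximizing a density ratio, in the way expanders are commonly found (see e.g.\ \cite{KS}).

\begin{lemma}\label{lem:cover}
Fix $\eta$ and $\xi$. If no induced subgraph of an $n$-vertex bipartite graph $G$ has an $(\eta,\xi)$-robust weighting, then $G$ is a union of $O(n^{10\eta}\log n)$ bipartite $P_4$-free graphs.
\end{lemma}

\begin{proof}
Let $R$ be a non-empty set of edges of $G$. Let $w(v)$ be the number of edges of $R$ at $v$, and let $V_R=\{v:w(v)>0\}$. For $S\subseteq V_R$, put $w(S)=\sum_{v\in S}w(v)$. Let $r(S)$ be the number of edges of $R$ inside $S$, and let $d_S(v)$ be the number of those edges at $v$. Let $h_1(S)$ and $h_0(S)$ be the sums of $d_S(x)d_S(y)$ over the adjacent and the non-adjacent $x\in S\cap U$, $y\in S\cap W$, respectively. All these quantities are non-decreasing in $S$.

Choose a non-empty $S\subseteq V_R$ maximizing
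$$
\Phi(S)=\frac{r(S)}{w(S)^{1+\eta}\,(h_0(S)+\xi)^\eta\,(h_1(S)+\xi)^\eta}.
$$
Since $w(V_R)=2|R|\le n^2$ and $h_c(V_R)+\xi\le|R|^2+1\le n^4$, we have $\Phi(S)\ge\Phi(V_R)\ge n^{-10\eta}/2$. Consequently,
\begin{equation}\label{eq:ratio}
r(S)\ge q\,w(S),\qquad\text{where } q=\xi^2n^{-10\eta}/2.
\end{equation}
Also, $d_S(v)>0$ for all $v\in S$, as otherwise deleting $v$ would increase $\Phi$.

\medskip\noindent
{\bf Claim.} {\it $G[S]$ is complete bipartite.}

\medskip\noindent
{\it Proof.} Suppose not. Then $h_0(S),h_1(S)\ge1$. Let $\rho$ be the uniform distribution on the edges of $R$ inside $S$. This is a weighting of $G[S]$ with $\mu(v)=d_S(v)/r(S)$ and $p_0,p_1>0$. By the choice of $S$, every $S'\subseteq S$ satisfies
\begin{equation}\label{eq:max}
\rho(S')\le\left(\frac{w(S')}{w(S)}\right)^{1+\eta}
\left(\frac{h_0(S')+\xi}{h_0(S)+\xi}\right)^{\eta}
\left(\frac{h_1(S')+\xi}{h_1(S)+\xi}\right)^{\eta},
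\end{equation}
and each of the three factors is at most $1$. For $Z\subseteq S$ this gives
$$1-\mu(Z)\le\rho(S\setminus Z)\le1-w(Z)/w(S).$$
Thus $w(Z)/w(S)\le\mu(Z)$, and \eqref{R1} follows from \eqref{eq:max}. For a pair $(A,B)$ and $S'=A\cup B$, the inequality $d_{S'}\le d_S$ gives
$$\frac{h_c(S')+\xi}{h_c(S)+\xi}\le\frac{h_c(S')}{h_c(S)}+\xi\le\frac{e_c(A,B)}{p_c}+\xi,$$
so \eqref{R2} follows as well. Hence $\rho$ is $(\eta,\xi)$-robust, a contradiction.

\medskip
Now delete from $R$ the at most $w(S)$ edges meeting $S$, and repeat the argument with the remaining edges until none is left. The sets $S$ obtained are disjoint. By \eqref{eq:ratio} and the Claim, the graphs $G[S]$ together form a $P_4$-free subgraph of $G$ with at least $q|R|$ edges of the original set $R$. Applying this repeatedly to the set of edges not yet covered, we cover $G$ in at most $\lceil2q^{-1}\ln n\rceil$ rounds.
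\end{proof}

\subsection{Robust weightings of low density}

We show next that a robust weighting with small $p_1$ forces any given tree. The idea of supplying the last leaf from a set that covers one block and misses the others comes from \cite{SSS6}.

Let $T$ be a tree whose sides are assigned to $U$ and $W$. A weighting $\rho$ defines a random map $u\mapsto z_u$ from $V(T)$ to $V(G)$. The image of a root is chosen from its side according to $\mu$. If a vertex has image $v$, then each of its children independently receives the image $v'$ with probability $\rho(v,v')/\mu(v)$. The resulting distribution does not depend on the root. Each $z_u$ has distribution $\mu$, and the image of each edge has distribution $\rho$.

\begin{lemma}\label{lem:sparse}
For every tree $T$ and all $0<\eta,\alpha\le1$ there is $\delta>0$ with the following property. Let $G$ have an $(\eta,\delta)$-robust weighting with $p_1\le\delta$. For $u\in V(T)$, let $Z_u$ be a subset of the side assigned to $u$, and assume that
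$$\Pr(z_u\in Z_u\text{ for all }u)\ge\alpha.$$
Then $G$ has an induced copy of $T$ in which each $u$ is represented by a vertex of $Z_u$.
\end{lemma}

\begin{proof}
We use induction on $t=|V(T)|$, the case $t=1$ being trivial. Let $\ell$ be a leaf of $T$ with neighbour $j$, and say $Z_\ell\subseteq U$. Write $p=p_1$ and put
$$\beta=\tfrac12(\alpha/8)^{1/\eta},\qquad K=\frac{16}{\alpha\beta},\qquad\theta=\frac{\alpha}{16Kt}.$$
Choose $0<\sigma\le\alpha/8$ so small that $(2K\sigma/\theta)^{1+\eta}\le\alpha\sigma/(16t)$. Choose $\delta\le\min(\beta,\sigma)$ small enough for the lemma to hold for $T-\ell$ and $\alpha\sigma/8$.

Call a vertex $v$ {\it light} if $\mu(N(v))\le4p/\alpha$. By Markov's inequality, the other vertices have weight at most $\alpha/4$ on each side. For $y\in W$, let
$$f(y)=\Pr(z_u\in Z_u\text{ for all }u\ne\ell\mid z_j=y).$$
Let $A$ be the set of light vertices of $Z_\ell$, and let $B\subseteq Z_j$ be the set of light vertices $y$ with $f(y)\ge\alpha/4$. Then
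$$\alpha\le\sum_{x\in Z_\ell,\ y\in W}\rho(x,y)f(y)\le\rho(A,B)+3\alpha/4,$$
so $\rho(A,B)\ge\alpha/4$.

We build a set $S\subseteq A$ greedily, starting from $S=\emptyset$. As long as $\mu(B\cap N(S))<\sigma$, we have $\rho(A,B\setminus N(S))\ge\alpha/8$, and hence $e_1(A,B\setminus N(S))\ge p\beta$ by \eqref{R2}. So some $x\in A$ has neighbours of total weight at least $p\beta$ in $B\setminus N(S)$, and we add $x$ to $S$. At the end, $\mu(B\cap N(S))\ge\sigma$ and $|S|\le\sigma/(p\beta)+1\le2\sigma/(p\beta)$. Each $x\in S$ is light and has a light neighbour, so $\mu(\{x\}\cup N(x))\le8p/\alpha$. Thus $Q=S\cup N(S)$ satisfies $\mu(Q)\le K\sigma$.

Let $u\notin\{j,\ell\}$, and let $j'$ be the neighbour of $j$ on the path to $u$. Let $H$ be the set of $v\in U$ with $\Pr(z_u\in Q\mid z_{j'}=v)\ge\theta$. Then $\mu(H)\le K\sigma/\theta$. Since $z_j$ and $z_u$ are independent given $z_{j'}$, condition \eqref{R1} yields
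$$\Pr(z_j\in Q,\ z_u\in Q)\le\theta K\sigma+\rho(H,Q\cap W)\le\theta K\sigma+(2K\sigma/\theta)^{1+\eta}\le\frac{\alpha\sigma}{8t}.$$
Put $Z'_j=B\cap N(S)$, and $Z'_u=Z_u\setminus Q$ for $u\notin\{j,\ell\}$. By the definition of $B$,
$$\Pr(z_u\in Z'_u\text{ for all }u\ne\ell)\ge\alpha\sigma/4-\alpha\sigma/8=\alpha\sigma/8.$$
By induction, the sets $Z'_u$ carry an induced copy of $T-\ell$. The vertex representing $j$ has a neighbour $x\in S$. All other vertices of the copy lie outside $Q$, so they are distinct from $x$ and non-adjacent to it. Adding $x$ completes the copy of $T$.
\end{proof}

\section{Excluding a lobster and its bipartite complement}\label{sec:lobster}

The goal of this section is the following statement, which we prove through a series of lemmas.

\begin{proposition}\label{prop:main}
Let $T_1,T_0$ be trees such that either both are $L_k$ or at least one is $M_k$. For every $0<\eta\le1$ there is $\xi>0$ such that, if $G$ is $T_1$-free and $\bc{G}$ is $T_0$-free, then $G$ has no $(\eta,\xi)$-robust weighting.
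\end{proposition}

\subsection{The limit graph}

Suppose the proposition fails. Then for each $i\ge1$ there is a $T_1$-free graph $G_i$ with $T_0$-free bipartite complement and with an $(\eta,1/i)$-robust weighting $\rho_i$. Apply Lemma~\ref{lem:sparse} with $\alpha=1$ to $G_i$ and to its bipartite complement. This gives $\delta>0$ such that $p_0,p_1\ge\delta$ for all large $i$.

To avoid a long hierarchy of constants, we fix a non-principal ultrafilter on the indices $i$ and let $G=(U,W,E)$ be the ultraproduct of the graphs $G_i$. Its vertices are sequences of vertices $v_i\in V(G_i)$, and two of them are equal, or adjacent, if this is so for almost all $i$. Every finite induced subgraph of $G$ occurs in almost all $G_i$. Hence $G$ is $T_1$-free and $\bc{G}$ is $T_0$-free.

Until the proposition is proved, a {\it set} means a subset $A$ of $V(G)$ given by a sequence $A_i\subseteq V(G_i)$. Sets are closed under finite Boolean operations, and singletons and neighbourhoods are sets. We define $\mu$, $\rho$ and $e_c$ as limits along the ultrafilter. They are finitely additive, and \eqref{R2} gives
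\begin{equation}\label{eq:limit}
\rho(A,B)\le(e_c(A,B)/\delta)^\eta\qquad(c=0,1).
\end{equation}

A set $A$ is {\it large} if $\mu(A)>0$, and a pair $(A,B)$ is {\it linked} if $\rho(A,B)>0$. Both sets of a linked pair are large. We write $A\to B$ if $A$ is large and $(A',B)$ is linked for every large $A'\subseteq A$. We use three basic properties.

\begin{itemize}
\item[(P1)] {\it If $(A,B)$ is linked and $c\in\{0,1\}$, then some vertex of $B$ is $c$-pure to a large subset of $A$. In particular, no linked pair is pure, and every large set is infinite.}

The first statement holds because $e_c(A,B)>0$. If a singleton $\{v\}$ were large, it would be linked to the set of its neighbours or to the set of its non-neighbours, and both these pairs are pure.

\item[(P2)] {\it If $(A,B)$ is linked, then $A'\to B$ for some $A'\subseteq A$.}

Put $\alpha=\rho(A,B)$ and let $A'_i$ consist of the $a\in A_i$ with $\rho_i(a,B_i)\ge\alpha\mu_i(a)/2$. Then $\mu(A')\ge\rho(A',B)\ge\alpha/2$, and $A'\to B$.

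\item[(P3)] {\it For every $\theta>0$, the sides have finite partitions into sets such that the non-pure pairs of parts have total product weight at most $\theta$. In particular, every pair of large sets $(A,B)$ contains a pure pair of large sets.}

The partitions come from Lemma~\ref{lem:partition}, as the bound on the number of parts does not depend on $i$. For the second statement take $\theta<\mu(A)\mu(B)$.
\end{itemize}

All lemmas below also apply to $\bc{G}$, and with the sides exchanged.

\subsection{Fans and splits}

A {\it fan} is a tuple $(A;B_1,\ldots,B_h)$ with $A\to B_j$ for all $j$. The set $A$ is its {\it centre}, and the sets $B_j$, which need not be disjoint, are its {\it blades}. A {\it subfan} is a fan obtained by replacing each set with a subset. Replacing the centre with any large subset gives a subfan. By (P2), any linked pair inside $(A,B_j)$ becomes the centre and the $j$-th blade of a subfan once its first set is suitably shrunk.

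\begin{lemma}\label{lem:separate}
Any two fans with centres on the same side have subfans such that the centre of each is pure to every blade of the other.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the centres, and let $B$ be a blade of the first fan. By (P2), there is $B'\subseteq B$ with $B'\to A$. By (P3), there is a pure pair of large sets $A''\subseteq A'$, $B''\subseteq B'$. Replace $A'$ with $A''$ and $B$ with $B''$. Since $(A,B'')$ is linked, we can shrink $A$ so that $A\to B''$. Purity is preserved by shrinking, so we can treat all blades of both fans in turn.
\end{proof}

The next lemma will let us extend an induced path by one vertex. It is a weighted analogue of the basic step in the path argument of Gy\'arf\'as \cite{Gyarfas}.

\begin{lemma}\label{lem:fork}
For every fan $(A;C,D)$ there are a large set $C'\subseteq C$ and a fan $(D';A^1,A^0)$, with $D'\subseteq D$ and $A^1,A^0\subseteq A$, such that $C'$ is complete to $A^1$ and anticomplete to $A^0$.
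\end{lemma}

\begin{proof}
In $G_i$, choose a non-empty $S_i\subseteq A_i\cup D_i$ maximizing $\rho_i(S_i)/\mu_i(S_i)^{1+\eta/2}$. The maximum is at least $\rho_i(A_i,D_i)/4$, and by \eqref{R1} it is at most $\mu_i(S_i)^{\eta/2}$. As $(A,D)$ is linked, the resulting set $S$ has $\mu(S)>0$ and $\rho(S)>0$. If $S$ is partitioned into sets $S^0,S^1$ and $t=\mu(S^0)/\mu(S)$, then maximality gives
\begin{equation}\label{eq:cut}
\rho(S)-\rho(S^0)-\rho(S^1)\ge\bigl(1-t^{1+\eta/2}-(1-t)^{1+\eta/2}\bigr)\rho(S).
\end{equation}

The set $A^*=A\cap S$ is large, so $(A^*,C)$ is linked. Given $\beta>0$, let $C^*_i$ consist of the vertices of $C_i$ whose neighbours in $A^*_i$ and non-neighbours in $A^*_i$ both have weight at least $\beta$. The rest of $C$ is a union of two sets $C^0,C^1$ with $e_c(A^*,C^c)\le\beta$. By \eqref{eq:limit},
$$\rho(A^*,C)\le\mu(C^*)+2(\beta/\delta)^\eta.$$
We can therefore fix $\beta>0$ such that $\mu(C^*)\ge\beta$. Next, fix $\kappa>0$ such that the right-hand side of \eqref{eq:cut} is at least $\kappa$ whenever $\mu(S^0),\mu(S^1)\ge\beta/2$.

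Apply (P3) with $\theta=\beta\min(\beta,\kappa)/2$. By averaging over $C^*$, there is a part $I$ such that $C'=I\cap C^*$ is large and the parts not pure to $I$ have total weight at most $\min(\beta,\kappa)/2$. Let $A^c$ be the intersection of $A^*$ with the union of the parts that are $c$-pure to $I$, and let $Z=A^*\setminus(A^0\cup A^1)$. Then $\mu(Z)\le\min(\beta,\kappa)/2$. Considering any vertex of $C'$, we see that $\mu(A^0),\mu(A^1)\ge\beta/2$.

It remains to find $D'$. For $d\in D_i\cap S_i$, let $m_i(d)$ be the smaller of $\rho_i(d,A^0_i)$ and $\rho_i(d,A^1_i)$. Partition $S_i$ by placing $A^0_i\cup Z_i$ in $S^0_i$, placing $A^1_i$ in $S^1_i$, and placing each such $d$ in a set $S^c_i$ for which $\rho_i(d,A^c_i)$ is largest. By \eqref{eq:cut},
$$\kappa\le\lim_i\sum_dm_i(d)+\mu(Z),$$
so the limit is at least $\kappa/2$. Let $D'_i$ consist of the vertices $d$ with $m_i(d)\ge\kappa\mu_i(d)/4$. Since $m_i(d)\le\mu_i(d)$, we get $\mu(D')\ge\kappa/4$. By construction, $D'\to A^1$ and $D'\to A^0$.
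\end{proof}

A {\it $c$-split} of a pair $(A,B)$ consists of two linked pairs $(A',B')$ and $(A'',B'')$ inside it such that $(A',B'')$ and $(A'',B')$ are both $c$-pure.

\begin{lemma}\label{lem:split}
Every linked pair has a $0$-split or a $1$-split.
\end{lemma}

\begin{proof}
Let $(A,B)$ be linked. By (P2), choose $B'\subseteq B$ with $B'\to A$, and then $A'\subseteq A$ with $A'\to B'$. Apply Lemma~\ref{lem:fork} to $(A';B',B')$ to obtain $C'$ and $(D';A^1,A^0)$. Since $C'$ is a large subset of $B'$, the tuple $(C';A)$ is a fan too. By Lemma~\ref{lem:separate}, after passing to a subfan of $(D';A^1,A^0)$, there is a subfan $(C'';A'')$ of $(C';A)$ such that $A''$ is $c$-pure to $D'$ for some $c$. As $C''$ is $c$-pure to $A^c$, the pairs $(A'',C'')$ and $(A^c,D')$ form a $c$-split.
\end{proof}

\subsection{Finding a lobster}

A {\it $k$-skeleton} consists of vertices $v_1,\ldots,v_k$ on alternating sides and linked pairs $(X_1,Y_1),\ldots,(X_k,Y_k)$, with $Y_j$ on the side of $v_j$, such that
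\begin{itemize}
\item each $v_j$ is complete to $X_j$ and, for $j<k$, adjacent to $v_{j+1}$;
\item all other pairs formed by the sets $\{v_j\}$, $X_j$, $Y_j$ $(1\le j\le k)$ are anticomplete, apart from the linked pairs $(X_j,Y_j)$ themselves.
\end{itemize}

\begin{lemma}\label{lem:skeleton}
Let $\Pi$ be a pair such that every linked pair inside $\Pi$ has a $0$-split. If there is a $k$-skeleton inside $\Pi$, then $G$ contains $L_k$.
\end{lemma}

\begin{proof}
By repeated splitting, each $(X_j,Y_j)$ contains $k$ linked pairs with no edges between different ones. By (P1), in each of them we can choose a vertex of $X_j$ and $k$ distinct neighbours of it. Together with $v_1,\ldots,v_k$, these vertices define a map from $L_k$ to $G$ that preserves adjacency and non-adjacency. Such a map can only identify vertices with equal neighbourhoods. In $L_k$ these are leaves of the same star, and their images were chosen to be distinct.
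\end{proof}

We call a fan $(A;C,B)$ {\it $c$-good} if there are a linked pair $(A^\circ,C^\circ)$ inside $(A,C)$ and a subfan $(A';C',B')$ such that
$$A^\circ\text{ is $c$-pure to }C'\cup B',\qquad C^\circ\text{ is $c$-pure to }A'.$$
Otherwise the fan is {\it $c$-bad}. Every subfan of a $c$-bad fan is $c$-bad. We build a skeleton in one way when there are no bad fans, and in another way when they occur everywhere.

\begin{lemma}\label{lem:good}
The graph $G$ contains $M_k$. If there is a linked pair $\Pi$ inside which every fan with two blades is $0$-good, then $G$ contains $L_k$.
\end{lemma}

\begin{proof}
We begin with the second statement. By (P2), every linked pair inside $\Pi$ contains a fan of the form $(A;B,B)$. This fan is $0$-good, so the pair has a $0$-split. By Lemma~\ref{lem:skeleton}, it suffices to build a $k$-skeleton inside $\Pi$.

At the start of step $j$ we have the vertices $v_1,\ldots,v_j$, the first $j-1$ pairs, and a fan $(A;C,B)$ with the following property: $v_j$ is complete to $C$ and anticomplete to $B$, and nothing else chosen so far has a neighbour in $A\cup C\cup B$. For $j=1$, we get this by applying Lemma~\ref{lem:fork} to any fan with two blades inside $\Pi$.

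In step $j$, take $(A^\circ,C^\circ)$ and $(A';C',B')$ from the definition of a $0$-good fan, and put $(X_j,Y_j)=(C^\circ,A^\circ)$. This pair has no neighbours in $A'\cup C'\cup B'$. Lemma~\ref{lem:fork}, applied to $(A';C',B')$, gives a vertex $v_{j+1}\in C'$ and a fan $(D';A^1,A^0)$ such that $v_{j+1}$ is complete to $A^1$ and anticomplete to $A^0$. The vertex $v_j$ is adjacent to $v_{j+1}$ and has no neighbours in the new fan, because $D'\subseteq B$. So we can proceed to step $j+1$.

For the first statement, we follow the same steps inside $(U,W)$, but choose $k$ leaves for $v_j$ instead of the pair $(X_j,Y_j)$. By (P1), some $u\in C$ is anticomplete to a large set $A'\subseteq A$. Take $u$ as a leaf and pass to $(A';C\setminus\{u\},B)$, which is a fan because $\mu(\{u\})=0$. After doing this $k$ times, apply Lemma~\ref{lem:fork} as before.
\end{proof}

\begin{lemma}\label{lem:bad}
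Let $\Pi$ be a linked pair such that every linked pair inside $\Pi$ has a $1$-split and contains a $1$-bad fan with centre in $U$. Then $G$ contains $L_k$.
\end{lemma}

\begin{proof}
Call a fan $(A;B_0,\ldots,B_h)$ with $A\subseteq U$ {\it graded} if $(A;B_i,B_j)$ is $1$-bad whenever $i<j$. Subfans of graded fans are graded. Every linked pair inside $\Pi$ contains a graded fan with any given number of blades. Indeed, for one blade this is (P2). For more, take a $1$-bad fan $(A';B_0,B')$ and, by induction, a graded fan $(A;B_1,\ldots,B_h)$ inside $(A',B')$. Then $(A;B_0,\ldots,B_h)$ is graded.

\medskip\noindent
{\bf Claim.} {\it For each $i$, a graded fan $(A;B_0,\ldots,B_h)$ inside $\Pi$ has subfans $(A';B'_0,\ldots,B'_h)$ and $(A'';B''_0,\ldots,B''_h)$ such that, of the two pairs $(A',B''_j)$ and $(A'',B'_j)$,}
\begin{itemize}
\item[(a)] {\it both are complete if $j=i$;}
\item[(b)] {\it both are anticomplete if $j>i$;}
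\item[(c)] {\it at least one is anticomplete if $j<i$.}
\end{itemize}

\noindent
{\it Proof.} Take a $1$-split of $(A,B_i)$, turn its two pairs into subfans, and apply Lemma~\ref{lem:separate}. Now (a) holds and all the pairs in question are pure. Let $j>i$. If $A'$ were complete to $B''_j$, then the pair $(A',B'_i)$ and the subfan $(A'';B''_i,B''_j)$ would show that $(A;B_i,B_j)$ is $1$-good. By symmetry, this proves (b). Let $j<i$. If both pairs were complete, then $(A',B'_j)$ and $(A'';B''_j,B''_i)$ would show that $(A;B_j,B_i)$ is $1$-good. This proves (c).

\medskip
By (b), every linked pair inside $\Pi$ has a $0$-split. So again it suffices to build a skeleton. Start with a graded fan inside $\Pi$ with $h=k+1$. To {\it cut at $i$} means to apply the Claim to the current fan, choose what we need from the first subfan, and make the second subfan current.

At the start of round $t$ we have the vertices $v_1,\ldots,v_{2t-1}$ and the first $2t-2$ pairs. The vertex $v_{2t-1}\in U$ is complete to $B_t$ and anticomplete to $B_j$ for $j>t$. Nothing else chosen so far has a neighbour in $A\cup B_t\cup\cdots\cup B_h$. For $t=1$, we get this by cutting at $1$ and taking any $v_1\in A'$. Round $t$ consists of three cuts.

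\begin{enumerate}
\item Cut at $0$ and put $(X_{2t-1},Y_{2t-1})=(B'_t,A')$. The vertex $v_{2t-1}$ is complete to $X_{2t-1}$. By (b), the new pair has no neighbours in $A''\cup B''_t\cup\cdots\cup B''_h$.

\item Cut at $t$ and put $(X_{2t},Y_{2t})=(A',B'_{t+1})$. The vertex $v_{2t-1}$ is anticomplete to $Y_{2t}$. By (a), $X_{2t}$ is complete to $B''_t$. By (b), the new pair has no neighbours in $A''\cup B''_{t+1}\cup\cdots\cup B''_h$.

\item Cut at $t+1$. By (c), we may name the two subfans so that $B'_t$ is anticomplete to $A''$. By (P1), choose adjacent vertices $v_{2t}\in B'_t$ and $v_{2t+1}\in A'$. Then $v_{2t}$ is adjacent to $v_{2t-1}$, complete to $X_{2t}$ and anticomplete to $A''$. By (a) and (b), $v_{2t+1}$ is complete to $B''_{t+1}$ and anticomplete to $B''_j$ for $j>t+1$.
\end{enumerate}

The conditions for round $t+1$ now hold. After $k$ rounds we have a $2k$-skeleton, and hence a $k$-skeleton.
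\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:good}, both $G$ and $\bc{G}$ contain $M_k$. This is a contradiction if one of $T_1,T_0$ is $M_k$. So assume $T_1=T_0=L_k$.

There are $c\in\{0,1\}$ and a linked pair $\Pi$ such that every linked pair inside $\Pi$ has a $c$-split. Indeed, if this fails for $c=1$ and $(U,W)$, then some linked pair has no $1$-split, and by Lemma~\ref{lem:split} it serves for $c=0$. Passing to $\bc{G}$ if necessary, we may assume $c=1$.

If some linked pair inside $\Pi$ contains no $1$-bad fan, then $\bc{G}$ contains $L_k$ by Lemma~\ref{lem:good}, a contradiction. So every linked pair inside $\Pi$ contains a $1$-bad fan. Either each of them contains one with centre in $U$, or some linked pair $\Pi'$ inside $\Pi$ does not. In the second case, every linked pair inside $\Pi'$ contains one with centre in $W$. In both cases $G$ contains $L_k$ by Lemma~\ref{lem:bad}, a contradiction.
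\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $F_1$ and $F_0$ be forests such that both are $S_{3,3,3}$-free or at least one is $S_{2,2,2}$-free. Then every $n$-vertex $\{F_1,\bc{F_0}\}$-free bipartite graph is a union of $n^{o(1)}$ bipartite $P_4$-free graphs. Consequently, these graphs have adjacency labels of $n^{o(1)}$ bits and form an almost factorial class.
\end{theorem}

\begin{proof}
Embed $F_1$ and $F_0$, with sides going to sides, in trees $T_1$ and $T_0$ as in Proposition~\ref{prop:main}. If $G$ is $\{F_1,\bc{F_0}\}$-free, then $G$ is $T_1$-free and, since $T_0$ is connected, $\bc{G}$ is $T_0$-free. The same holds for all induced subgraphs of $G$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:cover}, $G$ is a union of $O(n^{10\eta}\log n)$ bipartite $P_4$-free graphs for every fixed $\eta>0$.

Label each vertex by its side and by the index of its component in each of these graphs. Two vertices are adjacent if and only if they are on opposite sides and share a component in one of the graphs. The labels have $n^{o(1)}$ bits and together determine $G$.
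\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Trees that are not lobsters}

We use points and lines in the plane. Resolving their incidences independently is the device used by Fox, Pach and Suk \cite{FPS} to count intersection graphs of pseudo-segments. The ordering property in the proof is the ABA-freeness of Keszegh and P\'alv\"olgyi \cite{KP}.

\begin{lemma}\label{lem:lines}
The speed of $\X(S_{3,3,3})$ is $2^{\Omega(n^{4/3})}$.
\end{lemma}

\begin{proof}
Let $s=\lfloor(n/3)^{1/3}\rfloor$. Take the points of $\{1,\ldots,s\}\times\{1,\ldots,2s^2\}$ and the lines $y=mx+b$ with integers $1\le m\le s$ and $1\le b\le s^2$. They have $s^4$ incidences. Add further points to make $n$ objects in total. After a generic projective transformation, the points have distinct abscissas and the lines have distinct finite slopes. Call the abscissa of a point, or the slope of a line, its {\it key}.

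For a point $p=(x_0,y_0)$ and a line $\ell:y=mx+b$, put $f(p,\ell)=f(\ell,p)=y_0-mx_0-b$. Make $p$ and $\ell$ adjacent if $f(p,\ell)>0$ and non-adjacent if $f(p,\ell)<0$, and decide arbitrarily if $f(p,\ell)=0$. This gives at least $2^{s^4}$ labelled bipartite graphs.

Suppose one of them, $G$, contains $S_{3,3,3}$ with centre $c$ and legs $c\,a_i\,b_i\,d_i$, $i=1,2,3$. Two of the vertices $b_i$ have keys on the same side of the key of $c$. So we may assume that the key of $b_2$ lies strictly between those of $c$ and $b_1$. The difference $f(v,a_1)-f(v,d_2)$ is a non-constant affine function of the key of $v$, whether $v$ ranges over points or over lines. It is non-negative at $c$ and $b_1$, and non-positive at $b_2$, which is impossible.

The same argument with $-f$ shows that $\bc{G}$ is $S_{3,3,3}$-free. Since the bipartite complement of $S_{3,3,3}$ is connected, $G$ belongs to $\X(S_{3,3,3})$.
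\end{proof}

We can now state the main result of the paper in full.

\begin{theorem}\label{thm:main}
For a bipartite graph $F$, the class $\X(F)$ is almost factorial if and only if $F$ or $\bc{F}$ is an $S_{3,3,3}$-free forest. Otherwise its speed is $2^{\Omega(n^{1+c})}$ for some $c>0$, and one can take $c=1/3$ if $F$ is a forest.
\end{theorem}

\begin{proof}
Since $\X(F)=\X(\bc{F})$, the ``if'' part follows from Theorem~\ref{thm:upper}. If $F$ or $\bc{F}$ contains $S_{3,3,3}$, then $\X(F)\supseteq\X(S_{3,3,3})$ and Lemma~\ref{lem:lines} applies. In the remaining case both contain cycles. For some $c>0$ there are $n$-vertex bipartite graphs with $\Omega(n^{1+c})$ edges and girth greater than $|V(F)|$ (see e.g.\ \cite{LUW}), and all their subgraphs belong to $\X(F)$.
\end{proof}

\subsection{Paths}

The next construction chooses new bijections at every level of a tree, in the spirit of Spinrad's lower bound for chordal bipartite graphs \cite{Spinrad}.

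\begin{theorem}\label{thm:P10}
The speed of $\X(P_{10})$ is $2^{\Omega(n\log^2n/\log\log n)}$.
\end{theorem}

\begin{proof}
Let $n$ be large and let $d$ be the largest integer with $2d^d\le n$, so that $d=\Theta(\log n/\log\log n)$. Take $\lfloor n/(2d^d)\rfloor$ disjoint complete $d$-ary rooted trees of height $d$, and let $U$ be the set of their leaves. For a node $t$, let $L(t)$ be the set of leaves in the subtree rooted at $t$.

For each node $t$ of height $i\ge1$, take a set $W_t$ of $d^{i-1}$ new vertices, and choose a bijection from $W_t$ to $L(t')$ for each child $t'$ of $t$. For $y\in W_t$, put $L(y)=L(t)$ and let $\tau(y)$ be the set of the $d$ images of $y$. Let $W$ be the union of the sets $W_t$, and define $G$ by
$$N(y)=L(y)\setminus\tau(y)\qquad(y\in W).$$
Each tree contributes $2d^d$ vertices, and we add isolated vertices to $U$ to reach $n$. Different choices of bijections give different labelled graphs. For one tree, the logarithm of the number of choices is
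$$\sum_{i=1}^dd^{d-i+1}\log\bigl((d^{i-1})!\bigr)\ge d^d\sum_{i=1}^d\bigl((i-1)\log d-\log e\bigr)=\Omega(d^{d+2}\log d).$$
In total we obtain $2^{\Omega(nd^2\log d)}$ graphs, as required.

For distinct $y,y'\in W$, the sets $L(y)$ and $L(y')$ are disjoint or nested, and
\begin{itemize}
\item[(i)] if $L(y')=L(y)$, then $\tau(y)\cap\tau(y')=\emptyset$;
\item[(ii)] if $L(y')\subsetneq L(y)$, then $|\tau(y)\cap L(y')|\le1$.
\end{itemize}
Both $P_{10}$ and its bipartite complement are connected. So it suffices to show that neither $G$ nor $\bc{G}$ has an induced path $x_1y_1x_2y_2x_3y_3x_4y_4x_5$ with all $x_i\in U$.

Suppose $G$ has one. Consecutive sets $L(y_i)$ intersect, so one of the four, say $L(y)$, contains the others. Three of the vertices $x_i$ are non-adjacent to $y$ and hence lie in $\tau(y)$. By (i), another path vertex $y'$ with $L(y')=L(y)$ would be adjacent to all three. So the other sets $L(y_i)$ are proper subsets of $L(y)$. Two of the three vertices are joined by a subpath avoiding $y$. As before, both lie in $L(y')$ for some vertex $y'$ of this subpath, contradicting (ii).

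Suppose $\bc{G}$ has one. In $G$, each $y_i$ is adjacent to three of the five vertices $x_j$. Hence the sets $L(y_i)$ pairwise intersect and form a chain. Let $L$ be the smallest of them. Whenever $x_i,x_{i+1}\in L$, both vertices lie in $\tau(y_i)$, and so $L(y_i)=L$ by (ii). This does happen for some $i$, because the three $G$-neighbours of any $y_j$ on the path include two consecutive vertices $x_i,x_{i+1}$. Then $L=L(y_i)$ contains all five vertices $x_j$. It follows that $L(y_1)=L(y_2)=L$ and $x_2\in\tau(y_1)\cap\tau(y_2)$, contradicting (i).
\end{proof}

\subsection{The conjecture on factorial properties}

Call a set of vertices {\it homogeneous} if it is a clique or an independent set. We perturb the product Ramsey graphs of Abbott \cite{Abbott} along a sparse random graph. As in \cite{HH}, the sparseness keeps the number of small induced subgraphs under control.

\begin{theorem}\label{thm:LMZ}
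For every $0<\varepsilon<1$ there is a hereditary class $\X$ with $\X_n\ge2^{n^{2-\varepsilon}}$ for all large $n$ such that, for every fixed $t$, the graphs in $\X$ that can be partitioned into $t$ homogeneous sets form an at most factorial class. The bipartite graphs in $\X$ form a factorial class. In particular, Conjecture~\ref{conj:fact} is false.
\end{theorem}

\begin{proof}
For large $h$, a random $h$-vertex graph has no homogeneous set of size greater than $2\log_2h$ with positive probability. So we can fix an $h$-vertex graph $H$ whose homogeneous sets have size at most $h^{\varepsilon/16}$. Define a graph $H_k$ on the words of length $k$ over $V(H)$: two words are adjacent if their letters at the first position where they differ are adjacent in $H$. By induction, homogeneous sets of $H_k$ have size at most $h^{k\varepsilon/16}$. For $n\ge h$, choose $k$ with $n\le h^k\le n^2$ and an $n$-vertex induced subgraph $B_n$ of $H_k$. Its homogeneous sets have size at most $n^{\varepsilon/8}$.

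Altogether, the graphs $H_k$ have only $m^{O(m)}$ labelled induced subgraphs on $m$ vertices. Indeed, take the prefix tree of $m$ words and suppress the nodes with one child. This leaves fewer than $2m$ nodes. The subgraph is determined by this tree, the labels of its leaves, and the first letter on each of its edges.

Let $C=\lceil8/\varepsilon\rceil$, and consider the random graph on $V(B_n)$ with edge probability $p=n^{-\varepsilon/2}$. The probability that some set of $m$ vertices, $1\le m\le n^{\varepsilon/4}$, spans at least $Cm$ edges is at most
$$\sum_mn^m\left(\frac{emp}{2C}\right)^{Cm}\le\sum_m\bigl(n^{1-C\varepsilon/4}\bigr)^m=o(1).$$
So for each large $n$ we can fix a graph $R_n$ on $V(B_n)$ with no such set and with at least $n^{2-\varepsilon}$ edges. Consider all graphs obtained from some $B_n$ by changing the adjacency on a subset of $E(R_n)$. Let $\X$ consist of the graphs isomorphic to their induced subgraphs, together with all graphs of maximum degree at most one. Then $\X_n\ge2^{n^{2-\varepsilon}}$ for large $n$, and the bipartite subclass of $\X$ is at least factorial.

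Fix $t$ and let $m$ be large. Let $G\in\X$ have $m$ vertices, maximum degree greater than one, and a partition into $t$ homogeneous sets. Then $G$ arises from some $B_n$ with $n\ge m$. Suppose $m>n^{\varepsilon/4}$. Then $G$ has a homogeneous set $Z$ of size $\lfloor n^{\varepsilon/4}/t\rfloor$. Every subgraph of $R_n[Z]$ has average degree less than $2C$, so $R_n[Z]$ has an independent set of size at least $|Z|/(2C)>n^{\varepsilon/8}$. This set is homogeneous in $B_n$, a contradiction. Hence $m\le n^{\varepsilon/4}$, and $G$ differs from an induced subgraph of $B_n$ in fewer than $Cm$ pairs. There are $m^{O(m)}$ such labelled graphs.
\end{proof}

The theorem is best possible. A class whose bipartite, co-bipartite and split subclasses are at most factorial omits a graph of each of the three kinds. By \cite{ABBM}, its speed is at most $2^{n^{2-\varepsilon}}$ for some $\varepsilon>0$ and all large $n$.

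\section{Concluding remarks and open problems}

We have characterized the almost factorial classes of bipartite graphs defined by one forbidden graph and its bipartite complement, and we have disproved Conjectures~\ref{conj:fact} and~\ref{conj:tree}. In the terminology of \cite{boundary,P7}, it follows that forests and their bipartite complements are not the only boundary classes for factorial properties of bipartite graphs.

The upper bound also has consequences for graphs that are not bipartite. For all $t$ and $k$, the $(K_t,P_k)$-free graphs have bounded chromatic number \cite{Gyarfas}. Applying Theorem~\ref{thm:upper} to each pair of colour classes shows that the $(K_t,P_k,\bc{T})$-free graphs are almost factorial for every tree $T$.

Several questions remain open. The class $\X(P_k)$ is at most factorial for $k\le7$ by \cite{P7}, and it is superfactorial but almost factorial for $k\ge10$. We do not know whether it is factorial for $k=8$ and $k=9$, nor exactly which lobsters give factorial classes. Our proof gives no explicit rate for the $o(1)$ term in Theorem~\ref{thm:upper}. Can $n^{o(1)}$ be replaced by a power of $\log n$?

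For two different forests $F_1$ and $F_0$, Theorem~\ref{thm:upper} and Lemma~\ref{lem:lines} decide whether the $\{F_1,\bc{F_0}\}$-free bipartite graphs are almost factorial in all cases but one. In that case, one forest contains $S_{3,3,3}$, and the other contains $S_{2,2,2}$ but not $S_{3,3,3}$. We expect the answer there to be positive.

\begin{conjecture}
For every lobster $L$ and every tree $T$, the class of $\{L,\bc{T}\}$-free bipartite graphs is almost factorial.
\end{conjecture}

Finally, the class in Theorem~\ref{thm:LMZ} is not given by a finite list of forbidden induced subgraphs. It would be interesting to know whether Conjecture~\ref{conj:fact} holds for classes that are.

\end{document}
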